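\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Di}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Toom stability without asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By Toom's stability theorem, a deterministic monotone cellular automaton that has the symmetries of the Ising model cannot withstand one-sided noise, because these symmetries prevent flat interfaces from moving. The same reasoning suggests that symmetric automata with intrinsic randomness are unstable, and that symmetric rules can have two phases only under unbiased noise. We show that both principles are false. In every dimension $d\geq 2$ we construct a stable monotone automaton with two states whose law is invariant under the spin flip and under all lattice symmetries. We also construct a deterministic monotone voting rule with these symmetries which is not an eroder, but has two stable phases under all weak noise whose bias lies in a prescribed range. Both results hold for synchronous updates, asynchronous updates and in continuous time. We further give a nearest neighbour example in high dimensions, and a symmetric deterministic non-monotone rule that is stable under dependent noise. In all examples, droplets are removed in two stages by way of a disordered phase. The proofs use Toom contours whose sinks are clusters of other Toom contours.
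\end{abstract}

\tableofcontents

\part{Results}

\section{Introduction and main results}\label{S:intro}

\subsection{Introduction}

The Ising model at low temperature has two phases, but an arbitrarily small magnetic field destroys one of them. Toom \cite{Too80} discovered that cellular automata can do better. If each site of $\Z^2$ takes a majority vote among itself and its northern and eastern neighbours, then both constant configurations survive all sufficiently weak noise, however biased. The usual explanation is the lopsided neighbourhood. It makes flat interfaces move at speeds that depend on their direction, so that a droplet of either colour shrinks at a rate that does not depend on its size \cite{BeG85}.

This mechanism is not available to a rule that is invariant both under the exchange of zeros and ones and under reflection through the origin. The composition of these two operations maps a flat interface to itself and reverses its velocity, which must therefore vanish. For deterministic monotone rules, Toom's theorem turns this remark into a proof of instability. For rules with intrinsic randomness, it is the basis of a conjecture of Swart, Szab\'o and Toninelli \cite[Conjecture~11]{SST22}. It also suggests that under two-sided noise, a symmetric rule behaves like the Ising model, with coexistence of its ordered phases only in the absence of bias.

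The aim of this paper is to show that no such principle holds. There are simple monotone two-state systems that have every symmetry of the Ising model, and in which both ordered phases are nevertheless stable in Toom's sense. The main result is Theorem~\ref{T:jury}, with Corollaries \ref{C:random} and \ref{C:wedge}. One consequence is that Toom's erosion criterion, with effective edge speeds in place of edge speeds, is not necessary for stability in the presence of intrinsic randomness.

\subsection{Set-up and background}\label{S:setup}

We use the framework of \cite{SST22}. A map $\ph:\{0,1\}^{\Z^d}\to\{0,1\}$ is \emph{local} if it depends on finitely many coordinates, and \emph{monotone} if it is nondecreasing in each of them. Let $\ph^0$ and $\ph^1$ be the constant maps and put $\ph^{\rm id}(x):=x(0)$. A \emph{monotone cellular automaton} is an i.i.d.\ collection $(\Phi_{i,t})_{(i,t)\in\Z^{d+1}}$ with values in a finite set of monotone local maps. It drives the Markov chain
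\begin{equation}\label{Markov}
X_t(i):=\Phi_{i,t}\big(X_{t-1}(i+\,\cdot\,)\big)\qquad(i\in\Z^d,\ t\geq 1),
\end{equation}
whose law with initial state $x$ is denoted by $\P^x$. The automaton is \emph{deterministic} if it uses a single map, and has \emph{intrinsic randomness} otherwise.

To \emph{add noise $(p,q)$} means to replace each map, independently, by $\ph^0$ with probability $p$ and by $\ph^1$ with probability $q$. Started from the constant configuration $\un 1$ or $\un 0$, the noisy chain converges to its upper or lower invariant law. We write $\ov\rho(p,q)$ and $\un\rho(p,q)$ for the densities of ones in these laws. The automaton is \emph{stable} if $\ov\rho(p,0)\to 1$ as $p\to 0$, and \emph{completely unstable} if $\ov\rho(p,0)=0$ for all $p>0$.

To run an automaton with \emph{update probability} $\de\in(0,1]$ means to replace each map, after the noise has been added, by $\ph^{\rm id}$ with probability $1-\de$. Unless $\de$ is mentioned, it is one. As $\de\to 0$, the law of $X_{\lfloor t/\de\rfloor}$ converges to that of the spin system in which each site is updated at rate one. Bounds that are uniform in $\de$ therefore also hold in continuous time.

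A \emph{one-set} of $\ph$ is a finite set $A\subset\Z^d$ with $\ph(1_A)=1$. A deterministic rule is an \emph{eroder} if it removes each finite set of zeros in finite time. The following result is \cite[Thms 5 and 6]{Too80}, in the form of \cite[Thm~2 and Prop.~3]{SST22}.

\begin{theorem}[Toom's stability theorem]\label{T:Toom}
A non-constant monotone local map is an eroder if and only if the convex hulls of its one-sets have no common point. The deterministic automaton that it defines is stable in this case, and completely unstable otherwise.
\end{theorem}

\begin{defi}[Ising symmetry]
An automaton has \emph{Ising symmetry} if the law of $\Phi_{0,0}$ is invariant under the spin flip $\ph\mapsto 1-\ph(\un 1-\,\cdot\,)$ and under all rotations and reflections of $\Z^d$ that fix the origin.
\end{defi}

The next proposition is the rigorous content of the argument from the introduction. It is folklore.

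\begin{proposition}[The symmetry obstruction]\label{P:obs}
Consider a monotone cellular automaton with Ising symmetry.
\begin{enumerate}
\item Let $\ell$ be a nonzero linear form and start the chain from the indicator of $\{\ell\geq 0\}$. Then, at all times, $\P[X_t(i)=1]\geq\frac12$ if $\ell(i)\geq 0$ and $\P[X_t(i)=1]\leq\frac12$ if $\ell(i)<0$.
\item If the automaton is deterministic, then it is not an eroder and is completely unstable.
\end{enumerate}
\end{proposition}

In the sense of part~(i), the effective edge speed is zero in every direction.

\subsubsection*{Outline}

Subsections \ref{S:jury} and \ref{S:more} contain the main results, and Subsection~\ref{S:hist} relates them to earlier work. In Section~\ref{S:stages} we formulate the Peierls bound on which all of them rest. Section~\ref{S:prelim} contains two short preparatory proofs. The Peierls bound is proved in Section~\ref{S:dense} and applied in Section~\ref{S:Peierls}.

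\subsection{Stability of jury voting}\label{S:jury}

Fix $d\geq 2$, a tolerance $0<\kappa\leq 1/20$, and an integer $n\geq 1$. For each of the $2d$ unit vectors $e$ of $\Z^d$ we define a \emph{jury}
\begin{equation}
J_e:=\big\{j\in\Z^d:j\cdot e=n,\ \|j\|_\infty\leq 3n\big\},
\end{equation}
which has $N:=(6n+1)^{d-1}$ members. In the plane, the juries are the four lines of a noughts and crosses board, see Figure~\ref{F:jury}. In a configuration $x$, the \emph{verdict} of a jury is $+1$ if it contains fewer than $\kappa N$ zeros, $-1$ if it contains fewer than $\kappa N$ ones, and $0$ otherwise. Let $V(x)$ be the sum of the $2d$ verdicts. We consider three maps that follow the sign of $V$ and differ only in how they break ties:
\begin{equation}\label{jurymaps}
\ph^+(x):=1_{\{V(x)\geq 0\}},\qquad
\ph^-(x):=1_{\{V(x)>0\}},\qquad
\ph^\#(x):=\begin{cases}1&\text{if }V(x)>0,\\ x(0)&\text{if }V(x)=0,\\ 0&\text{if }V(x)<0.\end{cases}
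\end{equation}
Each of them is monotone and invariant under all rotations and reflections of the lattice. The spin flip fixes $\ph^\#$ and exchanges $\ph^+$ with $\ph^-$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \a in {-1,1}{
\draw (-3,\a)--(3,\a);
\draw (\a,-3)--(\a,3);
\draw[line width=2.5pt] (2,\a)--(3,\a);
\draw[line width=2.5pt] (-3,\a)--(-2,\a);
\draw[line width=2.5pt] (\a,2)--(\a,3);
\draw[line width=2.5pt] (\a,-3)--(\a,-2);}
\draw[dashed] (-3,3)--(3,-3);
\draw[dotted] (0,-3.3)--(0,3.3);
\fill (0,0) circle (0.12);
\end{tikzpicture}
\caption{The four juries of the origin in $\Z^2$. A whole jury lies on each side of the dotted axis, but every jury has members on both sides of the dashed diagonal.}
\label{F:jury}
\end{center}
\end{figure}

Let $p,q,c\geq 0$ satisfy $0<\gamma:=p+q+2c\leq 1$. We call \emph{jury voting} the automaton that applies
\begin{equation}\label{jurylaw}
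\ph^0,\ \ph^1,\ \ph^-,\ \ph^+,\ \ph^\#\quad\text{with probabilities}\quad p,\ q,\ c,\ c,\ 1-\gamma,
\end{equation}
run with update probability $\de$. A site whose vote is always tied is one for a fraction
\begin{equation}
\alpha:=(q+c)/\gamma
\end{equation}
of the time.

\begin{theorem}[Stability of jury voting]\label{T:jury}
There is an $n_0=n_0(d,\kappa)$ such that the following holds for all $n\geq n_0$ and $\de\in(0,1]$. If $p\leq\kappa/2$ and $\alpha\geq 7\kappa$, then
\begin{equation}\label{main}
\P^{\un 1}\big[X_t(i)=0\big]\leq 2p\qquad(i\in\Z^d,\ t\geq 0).
\end{equation}
If in addition $q\leq\kappa/2$ and $\alpha\leq 1-7\kappa$, then $\P^{\un 0}[X_t(i)=1]\leq 2q$ for all $i$ and $t$, and there is an invariant law that is not a mixture of the upper and lower ones.
\end{theorem}

It is important that $n_0$ does not depend on $p,q,c$ or $\de$, so that the noise can tend to zero while the rule stays fixed. Taking $c=(1-p-q)/2$ gives the first corollary.

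\begin{corollary}[Stability with zero edge speeds]\label{C:random}
Let $d\geq 2$, $\kappa=1/20$ and $n\geq n_0$. The automaton that applies $\ph^+$ and $\ph^-$ with probability $\frac12$ each has Ising symmetry and is stable. For every update probability, and in continuous time,
\begin{equation}\label{twophase}
\ov\rho(p,q)\geq 1-2p\quad\text{and}\quad\un\rho(p,q)\leq 2q
\end{equation}
for all $0\leq p,q\leq 1/40$.
\end{corollary}

In particular, there is an attractive spin system with finite range, strictly positive rates and all the symmetries of the stochastic Ising model, whose two ordered phases coexist on an interval of external fields. Taking $c=0$ gives the second corollary.

\begin{corollary}[A symmetric non-eroder that remembers a bit]\label{C:wedge}
Let $d\geq 2$, $K\geq 2$, $\kappa=1/(7K+7)$ and $n\geq n_0$. The deterministic rule $\ph^\#$ has Ising symmetry and is completely unstable. Nevertheless, for every update probability, and in continuous time, it satisfies \eqref{twophase} whenever
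\begin{equation}
0<p,q\leq\kappa/2\quad\text{and}\quad 1/K\leq p/q\leq K.
\end{equation}
In particular, $\ov\rho(p,p)\to 1$ and $\un\rho(p,p)\to 0$ as $p\to 0$.
\end{corollary}

Thus the coexistence region of a symmetric rule need not be a piece of the diagonal $p=q$. Near the origin it can contain a wedge that is as wide as we please.

We briefly describe, without proof, why the symmetry argument misleads. Jury voting has a third, disordered phase, in which no jury reaches a verdict. An ordered phase invades the disordered one across a boundary parallel to the axes, since sites just outside the ordered region have a whole jury inside it. Across a diagonal boundary the disordered phase wins, since all juries of a site near the boundary straddle it. A diagonal interface between zeros and ones therefore splits into two fronts that move apart. Its centre stays put, as Proposition~\ref{P:obs} demands, but both colours retreat. A droplet of zeros in a sea of ones is first squeezed out between two diagonal fronts. It leaves behind a larger disordered droplet, which is then squeezed out between two fronts parallel to an axis.

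\subsection{Nearest neighbour rules and non-monotone rules}\label{S:more}

The juries above are large. In high dimensions, the nearest neighbours suffice. Let $e_1,\ldots,e_d$ be the standard basis and put
\begin{equation}
m_1(x):=\frac{1}{2d}\sum_{k=1}^d\big(x(e_k)+x(-e_k)\big),\qquad
m_2(x):=\frac1d\sum_{k=1}^dx(e_k)x(-e_k).
\end{equation}
With $\eps:=1/20$, define
\begin{equation}\label{gdef}
g(x):=\begin{cases}
0&\text{if }m_1(x)<\frac1{10},\\
\eps^3&\text{if }m_1(x)\geq\frac1{10}\text{ and }m_2(x)<\eps^6/4,\\
\eps&\text{if }m_1(x)\geq\frac1{10}\text{ and }\eps^6/4\leq m_2(x)<\eps^2/4,\\
\frac12&\text{if }m_1(x)\geq\frac1{10}\text{ and }m_2(x)\geq\eps^2/4,
\end{cases}
\end{equation}
and $f(x):=\frac12+g(x)-g(\un 1-x)$. Then $f$ is nondecreasing, $f(\un 1)=1$, and $f(\un 1-x)=1-f(x)$. Hence the random map $x\mapsto 1_{\{U\leq f(x)\}}$, with $U$ uniform on $[0,1]$, defines a monotone nearest neighbour automaton with Ising symmetry.

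\begin{theorem}[A nearest neighbour example]\label{T:NN}
There are constants $d_0$ and $c_0>0$ such that for $d\geq d_0$, for every update probability and in continuous time, this automaton satisfies
\begin{equation}
\ov\rho(p,q)\geq 1-p-e^{-c_0d}\quad\text{and}\quad\un\rho(p,q)\leq q+e^{-c_0d}\qquad(0\leq p,q\leq\eps^7).
\end{equation}
\end{theorem}

If we give up monotonicity, then the disordered phase can be produced without any randomness, and the range can be small. Write $|\cdot|$ for the $\ell^1$-norm. Consider the $2d$ boxes
\begin{equation}
Q_e:=\big\{j\in\Z^d:1\leq j\cdot e\leq 3,\ \|j\|_\infty\leq 5\big\},
\end{equation}
and let $V^\ast(x)$ be the number of boxes filled with ones minus the number filled with zeros. If $V^\ast(x)=0$, then $x$ is not constant on the union of the boxes, so $r(x):=\min\{|j|:x(j)\neq x(0)\}$ is at most $5d$. Define
\begin{equation}\label{phistar}
\ph^\ast(x):=\begin{cases}
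1_{\{V^\ast(x)>0\}}&\text{if }V^\ast(x)\neq 0,\\
x(0)&\text{if }V^\ast(x)=0\text{ and $r(x)$ is odd},\\
1-x(0)&\text{if }V^\ast(x)=0\text{ and $r(x)$ is even}.
\end{cases}
\end{equation}
This local map is invariant under the spin flip and under all rotations and reflections of the lattice.

\begin{theorem}[A deterministic example]\label{T:det}
Let $d\geq 2$. There are constants $C,\theta>0$, depending only on $d$, with the following property. Let $(X_t)_{t\geq 0}$ be any process with values in $\{0,1\}^{\Z^d}$, started from $\un 0$ or from $\un 1$, whose set of faults
\begin{equation}
E:=\big\{(i,t):t\geq 1,\ X_t(i)\neq\ph^\ast\big(X_{t-1}(i+\,\cdot\,)\big)\big\}
\end{equation}
satisfies $\P[A\subset E]\leq\eta^{|A|}$ for all finite $A$. Then $\P[X_t(i)\neq X_0(i)]\leq C\eta^\theta$ for all $i$ and $t$.
\end{theorem}

Corollary~\ref{C:random} and Theorem~\ref{T:det} show that Proposition~\ref{P:obs}~(ii) is sharp. In each dimension $d\geq 2$, a stable two-state automaton with Ising symmetry can be monotone, and it can be deterministic, but it cannot be both.

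\subsection{Earlier work and open problems}\label{S:hist}

Bennett and Grinstein \cite{BeG85} pointed out that Toom's rule has two phases on an open set of parameters, in contrast with the Gibbs phase rule, and explained this by the motion of flat interfaces. It is known that either half of Ising symmetry is compatible with such behaviour. Toom's rule is invariant under the spin flip. Without spin flip symmetry, the anisotropy of the lattice can make one phase win in some directions and the other phase in others; see \cite{HJG90}, and \cite{LGE07} for the quadratic contact process. The competition between an ordered and the disordered phase in our models is of this known kind. The new ingredient is to combine two such competitions, mirror images of each other, in one two-state system.

Simultaneous invariance under the spin flip and the point reflection appears as the obstruction in several recent classifications. Pajouheshgar, Bhardwaj, Selub and Lake \cite[Thm~1]{PBSL25} show that a majority vote over a subset of the $3\times 3$ square is a robust memory precisely when the subset has no centre of symmetry. Lake and Ro \cite{LR25} construct robust memories that are invariant under the spin flip composed with a symmetry of the square lattice, and find that within their class only the half-turn is impossible. Their argument for this exception is the one recalled in our introduction. These statements concern particular classes of rules and do not conflict with ours. Memory that exists only in the presence of noise was observed numerically in \cite{PBSL25} for a non-monotone rule without spin flip symmetry, and was established in \cite{MST25} for a construction based on G\'acs's automaton.

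Sufficient conditions for stability with intrinsic randomness, or in continuous time, are given in \cite{BrG91,Gra99,SST22,SST25}; see also \cite{CL26} for a coarse-graining approach to asynchronous updates. Erosion through a chain of intermediate states is an idea from the theory of monotone automata with more than two states. G\'acs and T\"orm\"a \cite{GT22} characterised stability for such automata in one dimension, using space-time polygons that rest on polygons of other levels. Our Theorem~\ref{T:Peierls} follows the same plan with a different implementation, based on the contours of \cite{SST22}. That strict spatial progress of each charge makes Toom contours insensitive to timing was exploited for bootstrap percolation in \cite{HS22}.

We do not settle the questions of \cite{SST22} about two specific models. These are the conjectured instability of Toom's rule with a random, centrally symmetric orientation, and the phase diagram of nearest neighbour majority voting, where coexistence is expected exactly on a piece of the diagonal (see also \cite[Example~I.4.3(e)]{Lig85}). We have no reason to doubt these conjectures. Our results show that instability in the first model, and uniqueness off the diagonal in the second, cannot be derived from monotonicity and symmetry alone. It would also be interesting to know the smallest dimension in which a nearest neighbour example exists.

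\section{Toom contours in two stages}\label{S:stages}

\subsection{Toom contours}

We need only contours with two charges, which we call $+$ and $-$. A \emph{Toom graph} is a finite directed multigraph in which each edge carries a charge and each vertex is of one of three kinds. A \emph{source} has one outgoing edge of each charge. A \emph{sink} has one incoming edge of each charge. An \emph{internal vertex} has one incoming and one outgoing edge, of equal charge. Vertices have no further edges. Clearly there are as many sources as sinks.

\begin{theorem}[Presence of a Toom contour \cite{SST22}]\label{T:contour}
Let $\La$ be a finite set, let $\La_0\subset\La$, and let $h^+,h^-:\La\setminus\La_0\to\La$ be such that the directed graph with edges $(z,h^\pm(z))$ is acyclic. For each $z_\circ\in\La\setminus\La_0$ there are a connected Toom graph and a map $\psi$ from its vertices to $\La$ such that:
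\begin{enumerate}
\item some source is mapped to $z_\circ$;
\item the sinks are mapped injectively into $\La_0$, and the other vertices into $\La\setminus\La_0$;
\item for each edge $(v,w)$ of charge $s$, one has $\psi(w)=h^s(\psi(v))$ if $v$ is internal, and $\psi(w)\in\{h^+(\psi(v)),h^-(\psi(v))\}$ if $v$ is a source.
\end{enumerate}
\end{theorem}

This is \cite[Thm~22]{SST22}, which goes back to \cite{Too80}, applied to the automaton given by $x(z)=0$ on $\La_0$ and $x(z)=x(h^+(z))\vee x(h^-(z))$ elsewhere. Since $\La$ is finite and the graph is acyclic, the only trajectory of this automaton is identically zero.

\subsection{Dense sets}

We work in $\Z^D$ with the $\ell^1$-distance and nearest neighbour connectivity. For $A\subset\Z^D$ and an integer $R\geq 1$, let $A^R$ be the set of points at distance at most $R$ from $A$.

\begin{defi}[Explained sets]\label{D:expl}
A set $Z\subset\Z^D$ is \emph{$R$-explained} by a set $Y\subset\Z^D$ if there are a $1$-Lipschitz function $L:\Z^D\to\R$ and a function $\tau:Z\to\N$ such that each $z\in Z\setminus Y$ has \emph{successors} $z^+,z^-\in Z$ with
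\begin{equation}
|z^\pm-z|\leq R,\qquad\tau(z^\pm)<\tau(z),\qquad L(z^+)\geq L(z)+1,\qquad L(z^-)\leq L(z)-1.
\end{equation}
\end{defi}

Toom's argument shows that a set explained by rare independent defects is itself rare. This statement cannot simply be applied twice, because an explained set has large solid clusters, whose probability need not be exponentially small in their volume. We use instead a deterministic property that is inherited from one stage to the next.

\begin{defi}[Dense sets]
Let $E\subset\Z^D$ and $\theta>0$. A finite nonempty set $S\subset\Z^D$ is \emph{$\theta$-dense} for $E$ if it is connected and $|S\cap E|\geq\theta|S|$. We write $\Di_\theta(E)$ for the union of all such sets.
\end{defi}

\begin{proposition}[Density is inherited]\label{P:inherit}
If $Z$ is $R$-explained by $Y$ and $Y\subset\Di_\theta(E)$, then $Z\subset\Di_{\theta/(33R^2)}(E)$.
\end{proposition}

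\subsection{A Peierls bound}

A set is \emph{$R$-separated} if its points are at mutual distances greater than $R$.

\begin{theorem}[Two-stage Peierls bound]\label{T:Peierls}
For each $R\geq 1$ there is a $\theta>0$, not depending on $D$, with the following property. Let $E,Z_1,Z_2$ be random subsets of $\Z^D$ and let $\eta\in[0,1]$. Assume that:
\begin{enumerate}
\item $\P[A\subset E]\leq\eta^{|A|}$ for each finite $R$-separated set $A$;
\item almost surely, $Z_1$ is $R$-explained by $E^R$ and $Z_2$ is $R$-explained by $(E\cup Z_1)^R$.
\end{enumerate}
Write $x\leftrightarrow y$ if $x$ and $y$ are the first and last terms of a finite sequence in $E\cup Z_1\cup Z_2$ with steps of length at most $R$. Then
\begin{equation}\label{Peierls}
\P[x\leftrightarrow y]\leq\big(16D^2\eta^\theta\big)^{|x-y|+1}\qquad(x,y\in\Z^D).
\end{equation}
In particular, $\P[x\in E\cup Z_1\cup Z_2]\leq 16D^2\eta^\theta$.
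\end{theorem}

The two stages may use different functions $L$. This freedom is what lets us get around the symmetry obstruction.

\part{Proofs}

\section{Preliminaries}\label{S:prelim}

\subsection{The symmetry obstruction}

\begin{proof}[Proof of Proposition~\ref{P:obs}]
Let $u$ and $u'$ be the probabilities that $X_t(0)=1$ when the chain starts from the indicators of $\{\ell\geq 0\}$ and $\{\ell>0\}$, respectively. The spin flip composed with $i\mapsto-i$ exchanges these initial states, so $u+u'=1$. Monotonicity gives $u'\leq u$, and hence $u'\leq\frac12\leq u$. Seen from a site $i$, the half-space $\{\ell\geq 0\}$ becomes $\{\ell\geq-\ell(i)\}$. This contains $\{\ell\geq 0\}$ if $\ell(i)\geq 0$ and is contained in $\{\ell>0\}$ otherwise. Part~(i) follows.

For part~(ii), let $A$ be a one-set of the rule $\ph$. By symmetry $\ph(\un 1-1_{-A})=0$. Since $\ph$ is monotone, $1_A\leq\un 1-1_{-A}$ is impossible, so $A$ meets $-A$ and its convex hull contains the origin. Now apply Theorem~\ref{T:Toom}.
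\end{proof}

\subsection{A bound that is uniform in the time scale}

\begin{lemma}[Last marks]\label{L:marks}
Let each point of $\Z^d\times\Z$ be marked independently with probability $\lambda>0$, and let the marks carry i.i.d.\ values, independent of their positions. Let $\xi_t(j)$ be the value of the last mark at site $j$ at or before time $t$. Let $J\subset\Z^d$ be finite, let $I$ be an interval of $T$ integers, and let $A$ be a measurable set that depends only on the coordinates in $J$. Then
\begin{equation}
\P\big[\xi_t\in A\text{ for some }t\in I\big]\leq\big(1+\lambda T|J|\big)\,\P[\xi_0\in A].
\end{equation}
\end{lemma}

\begin{proof}
It suffices to inspect the first time in $I$ and the times in $I$ at which a site of $J$ is marked. The expected number of these times is at most $1+\lambda T|J|$. Given the positions of all marks, each $\xi_t$ has the same product law.
\end{proof}

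\section{Dense sets from Toom contours}\label{S:dense}

\subsection{Chains of dense sets}

Adding a shortest path to a dense set shows that
\begin{equation}\label{neigh}
\Di_\theta(E)^R\subset\Di_{\theta/(R+1)}(E).
\end{equation}
A connected union of many dense sets need not be dense, since they may all rely on the same points of $E$. The following Vitali-type lemma is a substitute.

\begin{lemma}[Chains]\label{L:chain}
Let $\mathcal S$ be a finite family of $\theta$-dense sets whose union $K$ is connected. Then any two points $x,x'\in K$ lie in a $(\theta/3)$-dense subset of $K$.
\end{lemma}

\begin{proof}
Go through $\mathcal S$ in order of decreasing size, and select each set that is disjoint from those already selected. Call the selected sets $S_1,\ldots,S_k$. Let $K_a$ be the union of the members of $\mathcal S$ that meet $S_a$ and have size at most $|S_a|$. Then $K=\bigcup_aK_a$. As $K$ is connected, there are distinct indices $a_1,\ldots,a_r$ and points $x_l,x'_l\in K_{a_l}$ with $x_1=x$, $x'_r=x'$, and $|x'_l-x_{l+1}|\leq 1$ for $l<r$.

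For each $l$, take $S_{a_l}$ together with two members of $\mathcal S$ that meet $S_{a_l}$, have size at most $|S_{a_l}|$, and contain $x_l$ and $x'_l$, respectively. The union $S$ of all these sets is a connected subset of $K$ that contains $x$ and $x'$. It has at most $3\sum_l|S_{a_l}|$ points. Since the sets $S_{a_l}$ are disjoint, at least $\theta\sum_l|S_{a_l}|$ of them lie in $E$.
\end{proof}

\subsection{Contours with large sinks}

\begin{proof}[Proof of Proposition~\ref{P:inherit}]
Fix $z_\circ\in Z$ and a choice of successors. Because $\tau$ decreases strictly, only finitely many points can be reached from $z_\circ$ by passing repeatedly to successors. We replace $Z$ by the set of these points and $Y$ by its intersection with this set. For each $y\in Y$ choose a $\theta$-dense set containing $y$, and let $U$ be the union of these sets. If $z_\circ\in U$ we are done, so assume that $z_\circ\notin U$.

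Let $\La_0$ be the set of connected components of $U$, and let $\La$ be the disjoint union of $\La_0$ and $Z\setminus U$. For $z\in Z\setminus U$, let $h^\pm(z)$ be $z^\pm$ if $z^\pm\notin U$, and the component containing $z^\pm$ otherwise. The resulting graph is acyclic, so Theorem~\ref{T:contour} provides a Toom graph and a map $\psi$. Let $m$ be the number of edges and $k$ the number of sinks.

We realise each edge $e=(v,w)$ as a step in $\Z^D$. Put $a_e:=\psi(v)$, and choose $b_e\in\{a_e^+,a_e^-\}$ such that $b_e=\psi(w)$ if $w$ is internal and $b_e\in\psi(w)$ if $w$ is a sink. If $v$ is internal and $e$ has charge $s$, then we can and do choose $b_e=a_e^s$. For a sink $w$, let $b_w^+$ and $b_w^-$ be the points $b_e$ of its incoming edges of charge $+$ and $-$. By Lemma~\ref{L:chain}, they lie in a $(\theta/3)$-dense set $S_w\subset\psi(w)$. The sets $S_w$ are disjoint, because $\psi$ is injective on sinks. Put $W:=\sum_w|S_w|$, so that $W\geq k$.

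Let $s(e)=\pm 1$ denote the charge of $e$. In the sum on the left below, the terms belonging to a source or an internal vertex cancel. Therefore
\begin{equation}\label{zerosum}
\sum_es(e)\big(L(b_e)-L(a_e)\big)=\sum_{\text{sinks }w}\big(L(b^+_w)-L(b^-_w)\big)\leq W,
\end{equation}
where the inequality holds since $L$ is $1$-Lipschitz and $S_w$ is connected. Each of the $m-2k$ edges that leave an internal vertex contributes at least $1$ to the left-hand side, and each of the other $2k$ edges contributes at least $-R$. Hence
\begin{equation}
m\leq W+2k(R+1)\leq(2R+3)W.
\end{equation}

Let $S$ be the union of the sets $S_w$ and of one shortest path from $a_e$ to $b_e$ for each edge $e$. Then $z_\circ\in S$, and $S$ is connected because the Toom graph is. Moreover, $|S\cap E|\geq\theta W/3$ and $|S|\leq W+(R+1)m\leq 11R^2W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Peierls}]
Let $E'$ be a maximal $R$-separated subset of $E$, selected greedily along a fixed enumeration of $\Z^D$. Then $\P[A\subset E']\leq\eta^{|A|}$ for all finite $A$, since this probability vanishes unless $A$ is $R$-separated. We have $E'\subset\Di_1(E')$ and $E\subset(E')^R$. Repeated use of \eqref{neigh} and two applications of Proposition~\ref{P:inherit} give a $\theta>0$, depending only on $R$, such that
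\begin{equation}\label{allin}
(E\cup Z_1\cup Z_2)^R\subset\Di_{3\theta}(E').
\end{equation}
If $x\leftrightarrow y$, then the set on the left contains a nearest neighbour path from $x$ to $y$. Choose a $3\theta$-dense set through each point of this path and apply Lemma~\ref{L:chain}. This yields a set that is $\theta$-dense for $E'$ and contains $x$ and $y$. It has at least $r:=|x-y|+1$ points.

There are at most $(2D)^{2m}$ connected sets of size $m$ containing $x$, and each has $2^m$ subsets. Thus $\P[x\leftrightarrow y]\leq\sum_{m\geq r}(8D^2\eta^\theta)^m$. This implies \eqref{Peierls} if $16D^2\eta^\theta\leq 1$, and otherwise there is nothing to prove.
\end{proof}

\section{The Peierls argument}\label{S:Peierls}

In this section $D=d+1$. Unless stated otherwise, the process starts from $\un 1$ and we put $X_t:=\un 1$ for all $t\leq 0$. The random maps are defined at all times $t\in\Z$, although only those with $t\geq 1$ act on the process.

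\subsection{Blocks and defects for jury voting}

Let $T:=\lceil n/(\de\gamma)\rceil$ and $I_m:=\{mT,\ldots,(m+1)T-1\}$. The \emph{block} of a space-time point is
\begin{equation}
\pi(i,t):=\big(\lfloor i_1/n\rfloor,\ldots,\lfloor i_d/n\rfloor,\lfloor t/T\rfloor\big)\in\Z^D.
\end{equation}
We use the $1$-Lipschitz functions $L_1(z):=z_1+z_2$ and $L_2(z):=z_1$, and $R:=6d+2$. The two \emph{ends} of a jury are
\begin{equation}
J_e^+:=\big\{j\in J_e:\lfloor j_1/n\rfloor+\lfloor j_2/n\rfloor\geq 1\big\}\quad\text{and}\quad J_e^-:=-J_{-e}^+.
\end{equation}
Since $\lfloor a\rfloor+\lfloor b\rfloor\leq\lfloor a+b\rfloor\leq\lfloor a\rfloor-\lfloor-b\rfloor$, translating a point by a vector in $J_e^+$ raises $L_1\circ\pi$ by at least one, and translating it by a vector in $J_e^-$ lowers $L_1\circ\pi$ by at least one. A translation by a vector in $J_{\pm e_1}$ changes $L_2\circ\pi$ by exactly $\pm 1$. Furthermore,
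\begin{equation}\label{ends}
|J_e^\pm|\geq N/6.
\end{equation}
Indeed, $J_e^+$ contains all $j\in J_e$ with $j_2\geq 2n$ if $e=\pm e_1$, all those with $j_1\geq 2n$ if $e=\pm e_2$, and all those with $j_1\geq n$ and $j_2\geq 0$ in the remaining cases.

We say that there is an \emph{update} at $(j,t)$ if $\Phi_{j,t}\neq\ph^{\rm id}$, and a \emph{reset} if $\Phi_{j,t}\in\{\ph^0,\ph^1,\ph^-,\ph^+\}$. These events have probabilities $\de$ and $\de\gamma$. A site is \emph{raised} at time $t$ if its last reset at or before $t$ used $\ph^1$ or $\ph^+$. It is \emph{spoilt} at time $t$ if its last update at or before $t$ used $\ph^0$. At a fixed time, the sites are raised independently with probability $\alpha$. Likewise, they are spoilt independently with probability $p$.

Let $z$ be a block with last coordinate $m$. We call $z$ \emph{defective} if there is a point $(i,t)$ with $\pi(i,t)=z$ for which one of the following holds.
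\begin{itemize}
\item[(D0)] Some site $j$ with $\|j-i\|_\infty\leq 3n$ has no reset during $I_{m-1}$.
\item[(D1)] One of the sets $i+J_e^\pm$ contains fewer than $\kappa N$ sites that are raised at time $t$.
\item[(D2)] One of the sets $i+J_e$ contains at least $\kappa N$ sites that are spoilt at time $t$.
\end{itemize}
Let $E$ be the set of defective blocks, and let $E_\ast\subset E$ be the set of blocks in which (D2) occurs.

\begin{lemma}[Defects are rare]\label{L:rare}
There is a sequence $\eta_n\to 0$, depending only on $d$ and $\kappa$, such that if $\kappa N\geq 12$, $p\leq\kappa/2$ and $\alpha\geq 7\kappa$, then
\begin{equation}
\P[z\in E_\ast]\leq\eta_np^2\quad\text{and}\quad\P[A\subset E]\leq\eta_n^{|A|}
\end{equation}
for all blocks $z$ and all finite $R$-separated sets $A$.
\end{lemma}

\begin{proof}
The probability that (D0) occurs in a given block is at most $(7n)^d(1-\de\gamma)^T\leq(7n)^de^{-n}$.

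By \eqref{ends}, the expected number of raised sites in $i+J_e^\pm$ is at least $7\kappa N/6$. By Hoeffding's inequality, at a fixed time there are fewer than $\kappa N$ with probability at most $e^{-\kappa^2N/18}$. We apply Lemma~\ref{L:marks} with the resets as marks. Since $\de\gamma T\leq 2n$, the probability that (D1) occurs in the block is at most $4dn^d\cdot 3nN\cdot e^{-\kappa^2N/18}$.

If a jury has at least $\kappa N$ spoilt members, then some three members are spoilt and so are at least $\kappa N-3$ of the others. As $\kappa N-3-pN\geq\kappa N/4$, this has probability at most $(Np)^3e^{-\kappa^2N/8}$ at a fixed time. We apply Lemma~\ref{L:marks} with the updates as marks. Since $\de T\leq 2n/\gamma$ and $p\leq\gamma$,
\begin{equation}
\P[z\in E_\ast]\leq 2dn^d\cdot\frac{3nN}{\gamma}\cdot(Np)^3e^{-\kappa^2N/8}\leq 6dn^{d+1}N^4e^{-\kappa^2N/8}\,p^2.
\end{equation}
Let $\eta_n$ be the sum of the three bounds, with the factor $p^2$ left out. Then $\P[z\in E]\leq\eta_n$, and $\eta_n\to 0$ because $N\geq 6n$.

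If (D0) does not occur in $z$, then all the resets and updates that matter for (D1) and (D2) take place during $I_{m-1}\cup I_m$. So the event $\{z\in E\}$ is determined by the maps at these times, at sites within $\ell^\infty$-distance $3n$ of the block. These space-time regions are disjoint for blocks at distance greater than $R$, which gives the bound for $A$.
\end{proof}

\subsection{The two stages}

The juries of a space-time point $(i,t)$ are the sets $i+J_e$, with their verdicts in the configuration $X_t$. Let $B_1$ be the set of points that have a jury with verdict $-1$. Let $B_2$ be the set of points whose verdicts have a sum that is at most zero. Both sets contain only points with $t\geq 1$. Put $Z_1:=\pi(B_1)$ and $Z_2:=\pi(B_2)$.

\begin{lemma}[Where zeros come from]\label{L:zeros}
Assume that $X_t(j)=0$.
\begin{enumerate}
\item If $j$ is raised at time $t$ and its last reset was at time $u$, then $(j,s)\in B_1$ for some $s$ with $u-1\leq s<t$.
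\item If $j$ is not spoilt at time $t$ and its last update was at time $u$, then $(j,u-1)\in B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(i), let $s+1$ be the first time in $\{u,\ldots,t\}$ at which $j$ has the value zero. Then $s+1\geq 1$. If $s+1=u$, then the reset produced a zero, so it used $\ph^+$ and the sum of the verdicts of $(j,s)$ is negative. If $s+1>u$, then a one was turned into a zero without a reset, so $\ph^\#$ was used and the sum is again negative. In both cases $(j,s)\in B_1$.

For part~(ii), we have $X_u(j)=X_t(j)=0$, so $u\geq 1$. The map used at $(j,u)$ is neither $\ph^0$ nor $\ph^1$, and the three maps in \eqref{jurymaps} equal one when $V>0$.
\end{proof}

\begin{lemma}[Two explanations]\label{L:two}
The set $Z_1$ is $R$-explained by $E$, and $Z_2$ is $R$-explained by $E\cup Z_1$.
\end{lemma}

\begin{proof}
For $a=1,2$ and $z\in Z_a$, let $\tau_a(z)$ be the smallest time coordinate of a point of $B_a$ in the block $z$. We verify Definition~\ref{D:expl} with $L_a$ and $\tau_a$.

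Let $z\in Z_1\setminus E$ and let $(i,t)$ be an earliest point of $B_1$ in this block. Some jury $i+J_e$ contains fewer than $\kappa N$ ones at time $t$. As (D1) does not occur, each of its ends contains at least $\kappa N$ raised sites. Hence there are raised sites $j^\pm\in i+J_e^\pm$ with $X_t(j^\pm)=0$. Lemma~\ref{L:zeros}~(i) gives points $(j^\pm,s^\pm)\in B_1$ with $s^\pm<t$. Let $z^\pm$ be their blocks. Then $\tau_1(z^\pm)\leq s^\pm<\tau_1(z)$ and $\pm(L_1(z^\pm)-L_1(z))\geq 1$. Each spatial coordinate of $z^\pm$ differs from that of $z$ by at most $3$. As (D0) does not occur, the time coordinate differs by at most $2$. So $|z^\pm-z|\leq R$.

Now let $z\in Z_2\setminus(E\cup Z_1)$ and let $(i,t)$ be an earliest point of $B_2$ in this block. None of its verdicts is $-1$ and their sum is at most zero, so all of them are zero. Thus each jury contains at least $\kappa N$ zeros. As (D2) does not occur, there are sites $j^\pm\in i+J_{\pm e_1}$ that have the value zero at time $t$ and are not spoilt. Lemma~\ref{L:zeros}~(ii) gives points $(j^\pm,s^\pm)\in B_2$ with $s^\pm<t$. As before, their blocks are successors of $z$, this time for $L_2$ and $\tau_2$.
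\end{proof}

\subsection{Stability of jury voting}

The two explanations show that $B_2$ is rare when $n$ is large. To get a bound that vanishes with $p$ for fixed $n$, we use that the first zeros are created by the noise.

\begin{lemma}[Tracing back to the noise]\label{L:seed}
If $(i,t)\in B_2$, then $\pi(i,t)\leftrightarrow y$ for some $y\in E_\ast$.
\end{lemma}

\begin{proof}
We use induction on $t$. Write $\pi(i,t)=(w,m)$ with $w\in\Z^d$. If this block lies in $E_\ast$ we are done. Otherwise, note that some jury of $(i,t)$ contains at least $\kappa N$ zeros, and hence a zero at a site $j$ that is not spoilt. Let $u\in I_{m'}$ be the time of the last update of $j$. By Lemma~\ref{L:zeros}~(ii), $(j,u-1)\in B_2$, and the induction hypothesis applies to this point.

For $m'+2\leq k\leq m$, the site $j$ has no reset during $I_{k-1}$, so $(w,k)\in E$ by (D0). The distance from $(w,\min\{m,m'+2\})$ to $\pi(j,u-1)$ is at most $3d+3\leq R$. Thus $\pi(i,t)\leftrightarrow\pi(j,u-1)$.
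\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:jury}]
By Lemmas \ref{L:rare} and \ref{L:two}, Theorem~\ref{T:Peierls} applies for large $n$ with $\eta=\eta_n$. Put $\beta_n:=16D^2\eta_n^\theta$, which tends to zero. Let $x:=\pi(i,t)$. By Lemma~\ref{L:seed} and the inequality $\min\{a,b\}\leq\sqrt{ab}$,
\begin{equation}\label{B2}
\P\big[(i,t)\in B_2\big]\leq\sum_{y\in\Z^D}\min\big\{\eta_np^2,\beta_n^{|x-y|+1}\big\}
\leq p\sqrt{\eta_n}\sum_{y\in\Z^D}\beta_n^{(|y|+1)/2}\leq p,
\end{equation}
provided that $n$ exceeds a constant depending only on $d$ and $\kappa$.

If $X_t(i)=0$, then either $i$ is spoilt at time $t$, which has probability $p$, or $(i,u-1)\in B_2$, where $u$ is the time of its last update. For each fixed $u$, the event that the last update occurs at time $u$ is independent of $X_{u-1}$. So \eqref{B2} implies \eqref{main}. The spin flip exchanges $p$ with $q$ and $\alpha$ with $1-\alpha$, which gives the bound for the initial state $\un 0$.

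It remains to find a third invariant law. For $t\leq 0$, let $X_t(j)$ now be the indicator that $j$ is raised at time $t$. Then $X_0$ has the product law with density $\alpha$ and is independent of the maps at positive times. Define $B_1$ as before, using only points with $t\geq 0$. The proof of Lemma~\ref{L:zeros}~(i) is unchanged, since raised sites have the value one at all times $t\leq 0$. So $\pi(B_1)$ is again $R$-explained by $E$. By Theorem~\ref{T:Peierls} with $Z_2=\emptyset$, at each time $t\geq 0$ the origin has a verdict $-1$ with probability at most $\beta_n$. By the spin flip, the same holds for the verdict $+1$.

Any limit point of the time averages of the laws of $X_t$ is therefore an invariant law under which $V=0$ with probability at least $1-2\beta_n$. For large $n$ this exceeds $\frac12$. By \eqref{B2} and its flipped version, the event $V=0$ has probability at most $p$ under the upper invariant law and at most $q$ under the lower one. So the new law is not a mixture of these two.
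\end{proof}

\subsection{The nearest neighbour example}

\begin{proof}[Proof of Theorem~\ref{T:NN}]
By symmetry it suffices to bound $\ov\rho$. Let $d\geq 10$ and put $\zeta:=\eps^7$. We attach a uniform variable $U$ to each update, and let the update produce a one if and only if $U\leq q+(1-p-q)f$. Note that $q+(1-p-q)f\geq f-p\geq f-\zeta$. Let $U_t(j)$ be the variable attached to the last update of $j$ at or before time $t$.

For a space-time point $(i,t)$, write $g^+,m_1^+,m_2^+$ for the values of $g,m_1,m_2$ at the configuration $X_t(i+\,\cdot\,)$, and $g^-,m_1^-,m_2^-$ for their values at its spin flip. The \emph{parent} of $(i,t)$ at a neighbour $j$ of $i$ is the point $(j,u-1)$, where $u$ is the time of the last update of $j$ at or before $t$. With $g^\pm$ evaluated at this parent,
\begin{equation}\label{one}
X_t(j)=1\quad\text{whenever}\quad U_t(j)\leq\tfrac12+g^+-g^--\zeta.
\end{equation}
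This is also true if $u\leq 0$, since then $X_t(j)=1$.

\medskip\noindent
\emph{Defects.} Let $T:=\lceil d/\de\rceil$, define $I_m$ as before, and put $\pi(i,t):=(i,\lfloor t/T\rfloor)$. Let $H:=\{1,\ldots,\lfloor d/2\rfloor\}$ and $H':=\{1,\ldots,d\}\setminus H$, and put
\[
\mathcal U:=\big\{\eps^3-\zeta,\ \eps-\zeta,\ \tfrac12-\zeta,\ 1-\eps-\zeta,\ 1-\eps^3-\zeta,\ 1-\zeta,\ 1\big\}.
\]
A block $(i,m)$ belongs to $E$ if some neighbour of $i$ has no update during $I_{m-1}$, or if
\begin{equation}
\Big|\#\big\{k\in A:U_t(i+e_k)\leq v,\ U_t(i-e_k)\leq v'\big\}-|A|vv'\Big|>\zeta d/2
\end{equation}
for some $t\in I_m$, $A\in\{H,H'\}$ and $v,v'\in\mathcal U$. By Hoeffding's inequality and Lemma~\ref{L:marks}, this has probability at most
\begin{equation}
\eta:=2de^{-d}+196\big(1+2d(d+1)\big)e^{-\zeta^2d/2}.
\end{equation}
The event is determined by the updates at the neighbours of $i$ during $I_{m-1}\cup I_m$. So assumption~(i) of Theorem~\ref{T:Peierls} holds with $R:=9$, once $d$ is so large that $\eta\leq 1$. If $\pi(i,t)\notin E$, then the blocks of all parents of $(i,t)$ are within distance $3$ of $\pi(i,t)$.

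Let $B_1$ be the set of points with $g^+<\frac12$, and $B_2$ the set of points with $g^-=\frac12$. Both contain only points with $t\geq 1$. As in Lemma~\ref{L:two}, put $Z_a:=\pi(B_a)$ and let $\tau_a(z)$ be the earliest time of a point of $B_a$ in the block $z$.

\medskip\noindent
\emph{First stage.} Since $g^-\leq\frac12$, the threshold in \eqref{one} is at least $g^+-\zeta$. For a point $(i,t)$ whose block is not in $E$, this has two consequences.
\begin{itemize}
\item[(a)] If $m_1^+<\frac1{10}$, then one of the parents at the sites $i+e_k$ $(k\in H)$ lies in $B_1$, and so does one of those at the sites $i-e_k$ $(k\in H)$. Otherwise, as $|H|\geq 0.45d$, we would have $m_1^+\geq\frac12\big(0.45(\frac12-\zeta)-\zeta\big)>\frac1{10}$.
\item[(b)] If $\lambda\in\{\eps,\eps^3\}$ and $m_2^+<\lambda^2/4$, then one of the parents at the sites $i\pm e_k$ $(k\in H')$ has $g^+<\lambda$. Otherwise we would have $m_2^+\geq\frac12(\lambda-\zeta)^2-\zeta\geq\frac12\lambda^2-2\zeta\geq\lambda^2/4$.
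\end{itemize}
Consider a point of $B_1$ whose block is not in $E^R$. By \eqref{gdef} and (b), either it has $m_1^+<\frac1{10}$, or it has a parent along an axis in $H'$ with $g^+<\eps$. In turn, that parent either has $m_1^+<\frac1{10}$, or has a parent along an axis in $H'$ with $g^+<\eps^3$, which means that $m_1^+<\frac1{10}$ there. So after at most two steps along axes in $H'$, we reach a point to which (a) applies. It follows that $Z_1$ is $R$-explained by $E^R$, with $L(z):=\sum_{k\in H}z_k$.

\medskip\noindent
\emph{Second stage.} Consider a point $(i,t)$ whose block is not in $E$ and none of whose parents lies in $B_1$. The threshold in \eqref{one} is now $1-g^--\zeta$. Fix a sign $s$ and $\lambda\in\{0,\eps^3,\eps\}$. If the parents at the $d$ sites $i+se_k$ all have $g^-\leq\lambda$, then the fraction of zeros among these sites is at most $\lambda+2\zeta$, and in particular $m_2^-\leq\lambda+2\zeta$. Since
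\[
\eps^3+2\zeta<\eps^2/4,\qquad 2\zeta<\eps^6/4,\qquad\eps+2\zeta<\tfrac1{10},
\]
we obtain the following.
\begin{itemize}
\item[(c)] If $g^-=\frac12$, then the parent at some site $i+se_k$ has $g^-\geq\eps$.
\item[(d)] If $g^-\geq\eps$, then the parent at some site $i+se_k$ has $g^->0$.
\item[(e)] If $g^->0$, then $m_1^-\geq\frac1{10}$, so some parent has $g^-=\frac12$.
\end{itemize}
Starting from a point of $B_2$ whose block is not in $(E\cup Z_1)^R$, we can apply (c), (d) and (e) in succession. For each sign $s$, this leads to an earlier point of $B_2$ at which $s\sum_{k=1}^di_k$ has increased by at least $1+1-1=1$. So $Z_2$ is $R$-explained by $(E\cup Z_1)^R$, with $L(z):=\sum_{k=1}^dz_k$.

\medskip\noindent
\emph{Conclusion.} If the block of $(i,t)$ is not in $(E\cup Z_1\cup Z_2)^R$, then $g^+=\frac12$, and $g^-=0$ by (e), so that $f=1$. A ball of radius $9$ in $\Z^D$ has at most $(2D+1)^9$ points. Conditioning on the time of the last update as before, we get from Theorem~\ref{T:Peierls} that
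\begin{equation}
\P^{\un 1}\big[X_t(i)=0\big]\leq p+(2D+1)^9\cdot 16D^2\eta^\theta.
\end{equation}
Since $\theta$ does not depend on $d$, the last term is exponentially small in $d$, uniformly in $\de$.
\end{proof}

\subsection{The deterministic example}

A \emph{cross} is a site of $\Z^d$ together with its $2d$ neighbours.

\begin{lemma}[Ties produce both colours]\label{L:scramble}
If $V^\ast(x(j+\,\cdot\,))=0$ for all sites $j$ of a cross, then $j\mapsto\ph^\ast(x(j+\,\cdot\,))$ is not constant on this cross.
\end{lemma}

\begin{proof}
Let $j$ be the centre of the cross and $r$ its distance to the nearest site of the opposite colour. Let $j'$ be the neighbour of $j$ on a shortest path to such a site. If $r=1$, then $j$ and $j'$ have opposite colours and both keep them. If $r\geq 2$, then they have the same colour, and the distance from $j'$ to the opposite colour is $r-1$. So exactly one of them changes colour.
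\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:det}]
By symmetry we may assume that $X_0=\un 1$. We apply Theorem~\ref{T:Peierls} with $R:=5d$ and with time as the function $\tau$. Let $Z_1$ be the set of points $(i,t)$ such that $X_{t-1}$ vanishes on one of the boxes $i+Q_e$. Let $Z_2$ be the set of points with $X_t(i)=0$.

Each box $Q_e$ contains a cross $C^+$ on which $j_1+j_2\geq 1$ and a cross $C^-$ on which $j_1+j_2\leq-1$. As their centres one can take $2e\pm 4e_2$ if $e=\pm e_1$, and $2e\pm 4e_1$ otherwise. Let $(i,t)\in Z_1\setminus E^R$, and let $X_{t-1}$ vanish on $i+Q_e$. Then $t\geq 2$, and these zeros were produced without faults. Suppose that none of the points $(j,t-1)$ with $j\in i+C^+$ lies in $Z_1$. Then $V^\ast(X_{t-2}(j+\,\cdot\,))\geq 0$ for all these $j$, and equality holds because the outcome was zero. This contradicts Lemma~\ref{L:scramble}. The same reasoning applies to $C^-$. Hence $Z_1$ is $R$-explained by $E^R$, with $L(i,t):=i_1+i_2$.

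If $(i,t)\in Z_2\setminus(E\cup Z_1)$, then $V^\ast(X_{t-1}(i+\,\cdot\,))\leq 0$ although no box $i+Q_e$ is filled with zeros. So no box is filled with ones, and both $i+Q_{e_1}$ and $i+Q_{-e_1}$ contain a zero at time $t-1$. Hence $Z_2$ is $R$-explained by $E\cup Z_1$, with $L(i,t):=i_1$. Theorem~\ref{T:Peierls} gives $\P[X_t(i)=0]\leq 16D^2\eta^\theta$.
\end{proof}

\end{document}
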